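\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Vd}[1]{\mathbf{V}^{#1}_{div}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Non-isothermal non-Newtonian fluids:\\
stationary solutions without Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the steady flow of an incompressible shear thinning fluid whose
viscosity depends on the temperature. Grasselli, Parolini, Poiatti and Verani
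used the Lipschitz truncation to obtain a weak solution for every power law
exponent $p\in(2d/(d+2),2)$. We give a short proof whose only tool from harmonic
analysis is the Calder\'on--Zygmund inequality. The test functions are built by
cutting off the vorticity at a level chosen by averaging. We recover their
statement except in one case, which their argument does not reach either: $d=3$,
$p<3/2$ and an unbounded boundary temperature of low integrability. In that case
we obtain a less regular temperature, and we show that the Stokes version of the
statement is false.
\end{abstract}

\section{Introduction}

Many fluids, polymer melts among them, flow more easily when they are sheared or
heated. Their stress grows like the power $p-1$ of the strain rate, with
$p\in(1,2)$, and their viscosity varies with the temperature. When $p$ is small,
the velocity is too rough to serve as a test function in its own equation. This
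is the main obstacle in the existence theory, and here we present an elementary
way around it for steady flows.

The problem is the following. Let $\Omega\subset\R^d$, $d=2,3$, be a bounded
Lipschitz domain. We look for a velocity $\bu$, a pressure $\pi$ and a temperature
$\Theta$ such that
\begin{align}
-\dv\left[\nu(\Theta)\tau(x,\eps(\bu))\right]+(\bu\cdot\nabla)\bu+\nabla\pi&=\ff,
\qquad \dv\bu=0 &&\text{in }\Omega,\label{sys1}\\
-\kappa\Delta\Theta+\bu\cdot\nabla\Theta&=g &&\text{in }\Omega,\label{sys2}\\
\bu=\mathbf 0,\qquad\Theta&=\theta &&\text{on }\partial\Omega.\label{sys3}
\end{align}
Here $\eps(\bu)$ is the symmetric part of $\nabla\bu$ and $\kappa>0$ is a constant.

In the isothermal case, monotone operator theory gives a weak solution if
$p\ge 3d/(d+2)$ (see Ref.~\cite{Lions}). The range $p>2d/(d+2)$ was reached in
Ref.~\cite{FMS} by means of the Lipschitz truncation, and the proof was simplified
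in Ref.~\cite{DMS}, where the divergence of the truncated field is corrected by the
Bogovskii operator. Solenoidal Lipschitz truncations were then constructed in
Refs.~\cite{BDF,BDS,Schiffer}, and they underlie the div-curl lemma of
Ref.~\cite{BBS}. The simplest route known to us is the stationary construction of
Ref.~\cite{BDS}. It estimates a vector potential by the Calder\'on--Zygmund
inequality, and then truncates it using the maximal function, a Whitney covering,
a partition of unity and local polynomial approximations. For the coupled system
\eqref{sys1}--\eqref{sys3}, existence is Theorem 3.1 of Ref.~\cite{GPPV}, whose
proof follows Ref.~\cite{DMS}.

Our goal is to prove that theorem with the Calder\'on--Zygmund inequality alone.
This inequality is present in any case, since it is behind Korn's inequality. Given
a solenoidal field $\bw$, we set its gradient to zero where $|\nabla\bw|>k$ and we
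rebuild a solenoidal field by a localized Biot--Savart law. The new field need not
be Lipschitz, nor agree with $\bw$ anywhere, but neither property is needed. It is
enough that rebuilding changes the cut-off gradient little in $L^p$. Up to a lower
order term, the $p$-th power of this error is integrable with respect to $dk/k$,
by Fubini's theorem. Since $dk/k$ has infinite mass, good levels $k$ exist. The
resulting Lemma~\ref{key} is proved in full in about a page. No maximal function,
covering, extension theorem, Bogovskii operator or pressure appears, and a single
sequence of test functions replaces the usual doubly indexed family.

The ingredients have precedents. The vector potential is used as in
Ref.~\cite{BDS}, and good levels are also selected by a pigeonhole argument in
Ref.~\cite{DMS}. Truncating a gradient and then projecting it is the idea behind
the decomposition lemmas of Refs.~\cite{FMP,FM}; these are applied to steady flows
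in Ref.~\cite{LSS}, where inertia is allowed for $p>3d/(d+2)$. Test functions
obtained by projecting a nonlinear function of the gradient go back to
Ref.~\cite{IS}, and our averaged bound is an elementary instance of the commutator
estimates of Ref.~\cite{JRW}. We cut off the convective term in the spirit of
Ref.~\cite{DRW}, and we compare two approximate solutions with each other as in
Ref.~\cite{BG}. None of these results is invoked below. What we add is their
combination into a short direct proof.

One case calls for a warning. The theorem of Ref.~\cite{GPPV} is stated for
$\theta\in H^{1/2}(\partial\Omega)$. It is proved there for
$\theta\in H^{3/2}(\partial\Omega)$, and the general case is attributed to a density
argument in the heat equation. We prove it for all $\theta\in H^{1/2}(\partial\Omega)$
if $d=2$ or $p\ge3/2$, and otherwise under an integrability condition which holds
for all bounded $\theta$. Without that condition we fall short of the printed
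statement: the temperature we find need not belong to $H^1(\Omega)$. We show by an
example that the density argument fails in this case.

The paper is organized as follows. Section~\ref{sec:not} fixes the assumptions and
the notion of solution. The results are stated in Section~\ref{sec:main} and the
approximating problem is set up in Section~\ref{sec:app}. Section~\ref{sec:proofs}
contains the proofs, and the test functions are constructed in the Appendix.

\section{Notation and functional setting}\label{sec:not}

We write $\|\cdot\|_t$ for the norm of $L^t(\Omega)$, for scalar, vector and matrix
fields alike, and $t'$ for the conjugate exponent. Our conventions are
$(\nabla\bv)_{ij}=\partial_jv_i$, $(\dv H)_i=\partial_jH_{ij}$ and
$A:B=A_{ij}B_{ij}$. We set $V=H^1(\Omega)$ and $V_0=H^1_0(\Omega)$. The space of
solenoidal fields in $C_c^\infty(\Omega)^d$ is denoted by $\mathcal V$, and $\Vd t$
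is its closure in the norm $\|\nabla\bv\|_t$.

The assumptions are those of Ref.~\cite{GPPV}, with $p\in(1,2)$:
\begin{description}
\item[(H1)] $\nu\in W^{1,\infty}(\R)$ and $\nu\ge\nu_1$ for a constant $\nu_1>0$;
\item[(H2)] $\tau:\Omega\times\R^{d\times d}_{sym}\to\R^{d\times d}_{sym}$ is
measurable in $x$ and continuous in $B$;
\item[(H3)] $\tau(x,B):B\ge\tau_1(|B|^p-1)$ and $|\tau(x,B)|\le\tau_2(1+|B|)^{p-1}$
for a.e.\ $x$ and all $B$, with constants $\tau_1,\tau_2>0$;
\item[(H4)] $(\tau(x,A)-\tau(x,B)):(A-B)>0$ for a.e.\ $x$ and all $A\ne B$;
\item[(H5)--(H7)] $\ff\in W^{-1,p'}(\Omega)^d$, $g\in V'$ and
$\theta\in H^{1/2}(\partial\Omega)$.
\end{description}
Since $\tau$ is symmetric, $\tau:\nabla\bv=\tau:\eps(\bv)$. Let $\Theta_0\in V$ be the
harmonic extension of $\theta$, and put $\vartheta=\Theta-\Theta_0$.

\begin{defn}\label{def}
We call $(\bu,\vartheta)\in\Vd p\times V_0$ a weak solution to
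\eqref{sys1}--\eqref{sys3} if
\begin{align}
\int_\Omega\nu(\vartheta+\Theta_0)\tau(x,\eps(\bu)):\nabla\bv
&=\langle\ff,\bv\rangle+\int_\Omega\bu\otimes\bu:\nabla\bv,\label{fluid}\\
\kappa\int_\Omega\nabla\vartheta\cdot\nabla\phi
&=\langle g,\phi\rangle+\int_\Omega(\vartheta+\Theta_0)\,\bu\cdot\nabla\phi\label{temp}
\end{align}
for all $\bv\in\mathcal V$ and all $\phi\in V_0\cap W^{1,d}(\Omega)$.
\end{defn}

The condition $p>2d/(d+2)$ means that $p^*:=dp/(d-p)>2$, so that $\Vd p$ is
compactly embedded in $L^2$. We then define $\alpha\in(2,\infty)$ by
\begin{equation}\label{alpha}
\frac1\alpha+\frac1{p^*}=\frac12 .
\end{equation}

Besides the Sobolev and Rellich theorems, we use the following textbook facts.
\begin{description}
\item[(T1)] (Calder\'on--Zygmund; Ref.~\cite{GT}, Theorem 9.9 and Lemma 7.12.) Let
$Nh$ be the Newtonian potential of $h$, extended by zero outside $\Omega$. For
$1<t<\infty$, the map $N:L^t(\Omega)\to W^{2,t}(\Omega)$ is bounded and
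$\Delta Nh=h$. On $C_c^\infty(\Omega)$, $N$ commutes with derivatives. In particular
$\bv=2\dv N\eps(\bv)$ for $\bv\in\mathcal V$, which gives Korn's inequality
$\|\nabla\bv\|_p\le C\|\eps(\bv)\|_p$ on $\Vd p$.
\item[(T2)] (Browder--Minty; Ref.~\cite{Lions}, Chapter 2.) A bounded, continuous,
coercive and strictly monotone map from a separable reflexive Banach space to its
dual is bijective.
\item[(T3)] (Schauder; Ref.~\cite{GT}, Corollary 11.2.) A continuous map of a Banach
space into itself with relatively compact range has a fixed point.
\item[(T4)] (Vitali.) If a sequence is bounded in $L^t(\Omega)$, $1<t<\infty$, and
converges a.e., then it converges weakly in $L^t$ and strongly in $L^r$ for $r<t$.
\end{description}

\section{Main results}\label{sec:main}

\begin{thm}\label{exist}
Assume (H1)--(H7) and $p\in(2d/(d+2),2)$. If $d=3$ and $p<3/2$, assume also that
$\Theta_0\in L^\alpha(\Omega)$. Then \eqref{sys1}--\eqref{sys3} has a weak solution.
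\end{thm}

\begin{oss}\label{rem}
If $d=2$, or if $d=3$ and $p\ge3/2$, then $V\hookrightarrow L^\alpha(\Omega)$, because
$\alpha=6p/(5p-6)\le6$ in the second case. Thus $\Theta_0\in L^\alpha(\Omega)$ in all
cases of the theorem. By the maximum principle, the additional assumption holds
whenever $\theta$ is bounded. This includes the data $\theta\in H^{3/2}(\partial\Omega)$
for which the proof in Ref.~\cite{GPPV} is carried out.
\end{oss}

The next two results concern the remaining case. They play no role in the proof of
Theorem~\ref{exist}.

\begin{thm}\label{rough}
Assume (H1)--(H7), $d=3$ and $p\in(6/5,3/2)$. Then there are $\bu\in\Vd p$ and
$\vartheta\in\bigcap_{s<3/2}W_0^{1,s}(\Omega)$ which satisfy \eqref{fluid} for all
$\bv\in\mathcal V$ and \eqref{temp} for all $\phi\in C_c^\infty(\Omega)$.
\end{thm}

Both theorems hold, with the same proofs, for the Stokes problem, in which the last
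integral in \eqref{fluid} is dropped.

\begin{thm}\label{counter}
Let $p\in(6/5,3/2)$, and let $\Omega\subset\R^3$ be a smooth bounded domain which
coincides with $\{x_3>0\}$ near the origin. There are $\bu\in\Vd p$ and
$\theta\in H^{1/2}(\partial\Omega)$ such that \eqref{temp}, with $g=0$, has no solution
$\vartheta\in V_0$. Consequently, there are data satisfying (H1)--(H7) for which the
Stokes problem has no weak solution.
\end{thm}

\begin{oss}
Theorem~\ref{counter} rules out the density argument of Ref.~\cite{GPPV} in this
range, and it contradicts Remark 3.2 of that paper, on the Stokes problem. It is not
a counterexample for the Navier--Stokes problem. For the latter we do not know
whether the additional assumption in Theorem~\ref{exist} can be removed.
\end{oss}

\section{The approximating problem}\label{sec:app}

We leave the stress unchanged and cut off the two convective terms. For $n\ge1$ let
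\[
F_n(\bz)=\frac{\bz\otimes\bz}{1+|\bz|^2/n},\qquad T_n(s)=\max\{-n,\min\{s,n\}\}.
\]
Both functions are bounded and Lipschitz. If $p>2d/(d+2)$, then
\begin{equation}\label{cancel}
\int_\Omega F_n(\bu):\nabla\bu=0,\qquad\int_\Omega T_n(\phi)\,\bu\cdot\nabla\phi=0
\qquad\forall\,\bu\in\Vd p,\ \phi\in V_0.
\end{equation}
Indeed, the first integrand equals $\frac n2\bu\cdot\nabla\log(1+|\bu|^2/n)$, so the
first identity holds on $\mathcal V$ and extends by density. For the second one,
$T_n(\phi)\nabla\phi$ is the gradient of a function in $V_0$, while $\bu\in L^2$ is
solenoidal.

The approximating problem consists in finding $(\bu,\vartheta)\in\Vd p\times V_0$ such
that
\begin{align}
\int_\Omega\nu(\vartheta+\Theta_0)\tau(x,\eps(\bu)):\nabla\bv
&=\langle\ff,\bv\rangle+\int_\Omega F_n(\bu):\nabla\bv,\label{fluidn}\\
\kappa\int_\Omega\nabla\vartheta\cdot\nabla\phi
&=\langle g,\phi\rangle+\int_\Omega\big(T_n(\vartheta)+T_n(\Theta_0)\big)\,
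\bu\cdot\nabla\phi\label{tempn}
\end{align}
for all $\bv\in\Vd p$ and $\phi\in V_0$. The following result is proved in
Section~\ref{sec:pfapp}.

\begin{thm}\label{existn}
Assume (H1)--(H7) and $p\in(2d/(d+2),2)$. For every $n\ge1$, problem
\eqref{fluidn}--\eqref{tempn} has a solution $(\bu_n,\vartheta_n)$.
\end{thm}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{exist}}

\subsubsection{A preliminary result}

The following lemma serves twice: in the passage to the limit and in the proof of
Theorem~\ref{existn}. It relies only on Lemma~\ref{key} of the Appendix.

\begin{lemma}\label{stab}
Assume (H1)--(H5) and let $1<r\le2$. Suppose that $\bu_n\rightharpoonup\bu$ in $\Vd p$,
$\Theta_n\to\Theta$ in $L^2$, $R_n\to R$ in $L^r$, and
\begin{equation}\label{eqn}
\int_\Omega\nu(\Theta_n)\tau(x,\eps(\bu_n)):\nabla\bv
=\langle\ff,\bv\rangle+\int_\Omega R_n:\nabla\bv\qquad\forall\,\bv\in\mathcal V.
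\end{equation}
Then $\eps(\bu_n)\to\eps(\bu)$ in $L^1$, and $(\bu,\Theta,R)$ satisfies \eqref{eqn} as
well.
\end{lemma}

\begin{proof}
The stresses $S_n=\tau(\cdot,\eps(\bu_n))$ are bounded in $L^{p'}$, where $p'>r$, and
$\nu(\Theta_n)\to\nu(\Theta)$ in $L^t$ for every $t<\infty$. Therefore
\[
G_n:=R_n+(\nu(\Theta)-\nu(\Theta_n))S_n\to R\quad\text{in }L^r,
\]
and \eqref{eqn} reads
\begin{equation}\label{eqn2}
\int_\Omega\nu(\Theta)S_n:\nabla\bv=\langle\ff,\bv\rangle+\int_\Omega G_n:\nabla\bv
\qquad\forall\,\bv\in\mathcal V.
\end{equation}
We show that $\eps(\bu_n)$ is a Cauchy sequence in $L^1$. Take any sequence of pairs
$(n,m)$ with $n,m\to\infty$; all limits below are taken along it. Set
\[
\bw=\bu_n-\bu_m,\qquad D=(S_n-S_m):\nabla\bw\ge0,\qquad
\delta=\|\bw\|_p+\|G_n-G_m\|_r+\tfrac1n .
\]
Then $\|\nabla\bw\|_p$ is bounded and $\delta\to0$. It suffices to find a subsequence
along which $\|\eps(\bw)\|_1\to0$.

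Fix $\eta\in C_c^\infty(\Omega)$ with $\eta\ge0$. As soon as $\delta<1$,
Lemma~\ref{key} provides a level $k\in[\delta^{-1/4},\delta^{-1/2}]$ and a field
$\bv\in\Vd{r'}$. By density, $\bv$ is admissible in the difference of the equations
\eqref{eqn2} for $n$ and $m$. Writing $\chi$ for the indicator function of
$\{|\nabla\bw|\le k\}$, we obtain
\begin{align*}
\nu_1\int_\Omega\eta\chi D
&\le\int_\Omega\nu(\Theta)(S_n-S_m):(\eta\chi\nabla\bw-\nabla\bv)
+\int_\Omega(G_n-G_m):\nabla\bv\\
&\le C|\log\delta|^{-1/p}+C\delta k\ \longrightarrow\ 0 .
\end{align*}
Since $k\to\infty$, the measure of $\{|\nabla\bw|>k\}$ tends to zero. Hence
$\eta D\to0$ in measure. As $\eta$ is arbitrary, $D\to0$ in measure, and we pass to a
subsequence along which $D\to0$ a.e.

For $L>0$ let $\Omega_L=\{|\eps(\bu_n)|+|\eps(\bu_m)|\le L\}$. By (H2) and (H4), for
a.e.\ $x$ the function $(\tau(x,A)-\tau(x,B)):(A-B)$ is bounded away from zero on each
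compact set $\{|A|+|B|\le L,\ |A-B|\ge\rho\}$, $\rho>0$. Thus
$\chi_{\Omega_L}\eps(\bw)\to0$ a.e., and then in $L^1$ by dominated convergence. On the
other hand,
\[
\int_{\Omega\setminus\Omega_L}|\eps(\bw)|
\le L^{1-p}\int_\Omega\big(|\eps(\bu_n)|+|\eps(\bu_m)|\big)^p\le CL^{1-p}.
\]
Since $L$ is arbitrary, $\|\eps(\bw)\|_1\to0$, as required.

It follows that $\eps(\bu_n)\to\eps(\bu)$ in $L^1$, and a.e.\ along a subsequence. By
(H2) and (T4), $S_n\rightharpoonup\tau(\cdot,\eps(\bu))$ in $L^{p'}$ along that
subsequence, and we can pass to the limit in \eqref{eqn2}.
\end{proof}

\subsubsection{Passage to the limit}\label{sec:limit}

Let $(\bu_n,\vartheta_n)$ be given by Theorem~\ref{existn}. We take $\bv=\bu_n$ in
\eqref{fluidn}. By \eqref{cancel}, (H1), (H3) and Korn's inequality,
$\|\nabla\bu_n\|_p^p\le C(1+\|\nabla\bu_n\|_p)$. Therefore
\begin{equation}\label{boundu}
\|\nabla\bu_n\|_p+\|\bu_n\|_{p^*}\le C,
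\end{equation}
with $C$ independent of $n$. Next we take $\phi=\vartheta_n$ in \eqref{tempn}. By
\eqref{cancel}, \eqref{alpha} and Remark~\ref{rem},
\begin{equation}\label{boundt}
\kappa\|\nabla\vartheta_n\|_2\le C\|g\|_{V'}+\|\Theta_0\|_\alpha\|\bu_n\|_{p^*}\le C.
\end{equation}
Along a subsequence, $(\bu_n,\vartheta_n)$ then converges to some $(\bu,\vartheta)$ weakly
in $\Vd p\times V_0$, strongly in $L^2$ and a.e.

The fields $F_n(\bu_n)$ are bounded in $L^{p^*/2}$ and converge a.e.\ to $\bu\otimes\bu$.
Since $p^*>2$, they converge in $L^r$ for some $r\in(1,2]$, by (T4). Lemma~\ref{stab},
with $\Theta_n=\vartheta_n+\Theta_0$ and $R_n=F_n(\bu_n)$, gives \eqref{fluid}.

The fields $(T_n(\vartheta_n)+T_n(\Theta_0))\bu_n$ converge a.e.\ to
$(\vartheta+\Theta_0)\bu$. They are bounded in $L^{d'}$, since
$V\hookrightarrow L^\alpha$ if $d=2$ and $V\hookrightarrow L^6$ if $d=3$. By (T4) they
converge weakly in $L^{d'}$, and \eqref{tempn} gives \eqref{temp} for every
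$\phi\in V_0\cap W^{1,d}(\Omega)$. \qed

\subsection{Proof of Theorem \ref{existn}}\label{sec:pfapp}

Fix $n$ and let $X=L^2(\Omega)^d\times L^2(\Omega)$. Given $(\bz,\zeta)\in X$, by
(H1)--(H4), Korn's inequality and (T2) there is a unique $\bu\in\Vd p$ with
\begin{equation}\label{frozen}
\int_\Omega\nu(\zeta+\Theta_0)\tau(x,\eps(\bu)):\nabla\bv
=\langle\ff,\bv\rangle+\int_\Omega F_n(\bz):\nabla\bv\qquad\forall\,\bv\in\Vd p.
\end{equation}
Let $\vartheta\in V_0$ solve the Poisson problem
\begin{equation}\label{poisson}
-\kappa\Delta\vartheta=g-\dv\big[(T_n(\zeta)+T_n(\Theta_0))\bu\big],
\end{equation}
and set $\mathcal F(\bz,\zeta)=(\bu,\vartheta)$. Since $F_n$ and $T_n$ are bounded,
testing with $\bu$ and $\vartheta$ shows that the range of $\mathcal F$ is bounded in
$\Vd p\times V_0$. It is therefore relatively compact in $X$.

Let $(\bz_j,\zeta_j)\to(\bz,\zeta)$ in $X$ and
$(\bu_j,\vartheta_j)=\mathcal F(\bz_j,\zeta_j)$. By Lemma~\ref{stab} with $r=2$, every
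weak limit point of $\bu_j$ satisfies \eqref{frozen} for $\bv\in\mathcal V$, and by
density for $\bv\in\Vd p$. By uniqueness it equals $\bu$, so that $\bu_j\to\bu$ in $L^2$.
The bracket in \eqref{poisson} then converges in $L^2$, whence $\vartheta_j\to\vartheta$
in $V_0$. Thus $\mathcal F$ is continuous. By (T3) it has a fixed point, which solves
\eqref{fluidn}--\eqref{tempn}. \qed

\subsection{Proofs of Theorems \ref{rough} and \ref{counter}}

\subsubsection{Proof of Theorem \ref{rough}}

The bound \eqref{boundu} still holds. In place of \eqref{boundt} we use the standard
estimate for $L^1$ data (cf.\ Ref.~\cite{Six}). Take $\phi=T_k(\vartheta_n)$, $k\ge1$, in
\eqref{tempn}. Since $T_n(\vartheta_n)\nabla\phi=T_n(\phi)\nabla\phi$, the term containing
$T_n(\vartheta_n)$ vanishes by \eqref{cancel}. Since $\phi\,T_n(\Theta_0)\in V_0$, we have
\[
\int_\Omega T_n(\Theta_0)\,\bu_n\cdot\nabla\phi
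=-\int_\Omega\phi\,\bu_n\cdot\nabla T_n(\Theta_0)\le k\|\bu_n\|_2\|\nabla\Theta_0\|_2 .
\]
Hence $\|\nabla T_k(\vartheta_n)\|_2^2\le Ck$. The embedding $V_0\hookrightarrow L^6$ gives
$|\{|\vartheta_n|>k\}|\le Ck^{-3}$, and so
\[
|\{|\nabla\vartheta_n|>k^2\}|
\le|\{|\vartheta_n|>k\}|+k^{-4}\|\nabla T_k(\vartheta_n)\|_2^2\le Ck^{-3}.
\]
Thus $\vartheta_n$ is bounded in $W_0^{1,s}(\Omega)$ for all $s<3/2$, and relatively
compact in $L^2$. We conclude as in Section~\ref{sec:limit}, the fields
$(T_n(\vartheta_n)+T_n(\Theta_0))\bu_n$ now converging in $L^1$. \qed

\subsubsection{Proof of Theorem \ref{counter}}

We place fast thin vortices next to the wall. Write $y=(x_1,x_2)$, and set $r_j=8^{-j}$
and $h_j=r_j/j$. Let $a\ge0$ be a nonzero smooth radial function supported in the unit
disc, and let $b\in C_c^\infty((2,3))$ have integral $1$. For $j\ge j_0$, with $j_0$
large, the fields
\[
\bu_j=h_j^{-2}\,a(y/r_j)\,b(x_3/h_j)\,(-x_2,x_1,0)
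\]
belong to $\mathcal V$, and
\[
\|\nabla\bu_j\|_p\le Cr_jh_j^{-3}(r_j^2h_j)^{1/p}\le Cj^3r_j^{3/p-2}.
\]
Since $p<3/2$, the series $\bu=\sum_{j\ge j_0}\bu_j$ converges in $\Vd p$.

Suppose that for some $\theta$ equation \eqref{temp}, with $g=0$, has a solution
$\vartheta\in V_0$, and let $\Theta=\vartheta+\Theta_0$. Choose
$\psi\in C_c^\infty(\R^2\times(1,4))$ equal to $1$ near $\{|y|\le1\}\times[2,3]$, and put
$\phi_j=x_2\,\psi(y/r_j,x_3/h_j)$, which lies in $C_c^\infty(\Omega)$ for large $j$. The
slabs $\{h_j<x_3<4h_j\}$ are disjoint. Hence
\[
\bu\cdot\nabla\phi_j=h_j^{-2}x_1\,a(y/r_j)\,b(x_3/h_j),\qquad
\|\nabla\phi_j\|_2\le Cr_j^2h_j^{-1/2},
\]
and \eqref{temp} yields, with $C$ independent of $j$,
\[
\Big|\frac1{h_j}\int_\Omega\Theta\,x_1\,a(y/r_j)\,b(x_3/h_j)\,dx\Big|\le Cr_j^2h_j^{1/2}.
\]
For $0<x_3<3h_j$, the Cauchy--Schwarz inequality gives
\[
\int_{|y|<r_j}|\Theta(y,x_3)-\theta(y)|\,dy\le Cr_jh_j^{1/2}\|\nabla\Theta\|_2 .
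\]
So we may replace $\Theta$ by $\theta$ in the previous bound. In other words, the sequence
\[
\ell_j(\theta)=r_j^{-2}h_j^{-1/2}\int_{\R^2}\theta(y)\,x_1\,a(y/r_j)\,dy
\]
is bounded.

Now let $\xi\in C_c^\infty(\R^3)$ equal $x_1$ on the unit ball, and let $\theta_j$ be the
trace of $r_j^{-1/2}\xi(x/r_j)$. The $\theta_j$ are bounded in $H^{1/2}(\partial\Omega)$,
while $\ell_j(\theta_j)=c\sqrt j$ with $c>0$. By the Banach--Steinhaus theorem, there is
$\theta\in H^{1/2}(\partial\Omega)$ such that $\ell_j(\theta)$ is unbounded. For this
$\theta$ no solution $\vartheta\in V_0$ exists.

Finally, take $\nu\equiv1$, $\tau(B)=|B|^{p-2}B$ and $\ff=-\dv\tau(\eps(\bu))$. By strict
monotonicity, $\bu$ is the only possible velocity in the Stokes problem, which therefore
has no weak solution. \qed

\section{Appendix}

We construct here the test functions which take the place of the Lipschitz truncation.

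\begin{lemma}\label{key}
Let $p\in(1,2)$, $\eta\in C_c^\infty(\Omega)$, $M>0$ and $\delta\in(0,1)$. Let
$\bw\in\Vd p$ satisfy $\|\nabla\bw\|_p\le M$ and $\|\bw\|_p\le\delta$. Then there are a
level $k\in[\delta^{-1/4},\delta^{-1/2}]$ and a field $\bv$ such that, for every
$t\in(1,\infty)$,
\[
\bv\in\Vd t,\qquad\|\nabla\bv\|_t\le C_t\,k,\qquad
\big\|\eta\,\chi_{\{|\nabla\bw|\le k\}}\nabla\bw-\nabla\bv\big\|_p
\le C|\log\delta|^{-1/p}.
\]
The constants do not depend on $\bw$ or $\delta$.
\end{lemma}

\begin{proof}
For a matrix field $H$ on $\Omega$ define
\[
\mathcal BH=\dv\big(\eta\,N(H-H^T)\big),\qquad\mathcal QH=\eta H-\nabla\mathcal BH .
\]
The field $\mathcal BH$ has compact support in $\Omega$, and it is solenoidal because it is
the divergence of an antisymmetric matrix. By (T1) and mollification, the linear maps
$\mathcal B:L^t\to\Vd t$ and $\mathcal Q:L^t\to L^t$ are bounded for $1<t<\infty$.

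On gradients of solenoidal fields, $\mathcal Q$ is of lower order. Indeed, let
$\bz\in\mathcal V$ and $\Psi=\nabla N\bz-(\nabla N\bz)^T$. Then
$\Psi=N(\nabla\bz-(\nabla\bz)^T)$ and $\dv\Psi=\Delta N\bz-\nabla N\dv\bz=\bz$. Hence
$\mathcal B\nabla\bz=\eta\bz+\Psi\nabla\eta$, and
$\mathcal Q\nabla\bz=-\bz\otimes\nabla\eta-\nabla(\Psi\nabla\eta)$. By (T1) and density,
\begin{equation}\label{lower}
\|\mathcal Q\nabla\bz\|_t\le C_t\|\bz\|_t\qquad\forall\,\bz\in\Vd t.
\end{equation}

Let $E=\nabla\bw$ and $E_k=E\chi_{\{|E|\le k\}}$. We shall take $\bv=\mathcal BE_k$. The
first two claims then hold for any $k$, and it remains to make $\|\mathcal QE_k\|_p$ small.
Fix $s\in(1,p)$. We have the two bounds
\[
\|\mathcal QE_k\|_2\le C\|E_k\|_2,\qquad
\|\mathcal QE_k\|_s\le\|\mathcal QE\|_s+\|\mathcal Q(E-E_k)\|_s
\le C\delta+C\|E-E_k\|_s ,
\]
the second by \eqref{lower}. We combine them through the inequality
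$\lambda^p\le k^{p-s}\lambda^s+k^{p-2}\lambda^2$, valid for all $\lambda\ge0$. For
$1\le k\le\delta^{-1/2}$ we have $k^{p-s}\delta^s\le k\delta\le\delta^{1/2}$, and so
\begin{equation}\label{Phi}
\|\mathcal QE_k\|_p^p\le C\big(\delta^{1/2}+\Phi(k)\big),
\end{equation}
where
\[
\Phi(k)=k^{p-s}\int_{\{|E|>k\}}|E|^s+k^{p-2}\int_{\{|E|\le k\}}|E|^2 .
\]
By Fubini's theorem,
\[
\int_0^\infty\Phi(k)\,\frac{dk}k=\Big(\frac1{p-s}+\frac1{2-p}\Big)\|E\|_p^p\le CM^p .
\]
The interval $[\delta^{-1/4},\delta^{-1/2}]$ has measure $\frac14|\log\delta|$ with respect
to $dk/k$. It therefore contains a level $k$ with $\Phi(k)\le C/|\log\delta|$. Since
$\delta^{1/2}\le1/|\log\delta|$, the last claim follows from \eqref{Phi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Six} P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre and
J.~L.~V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear
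elliptic equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{22} (1995)
241--273.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et, Nonlinear elliptic equations with right hand
side measures, \emph{Comm. Partial Differential Equations} \textbf{17} (1992) 641--655.

\bibitem{BDF} D.~Breit, L.~Diening and M.~Fuchs, Solenoidal Lipschitz truncation and
applications in fluid mechanics, \emph{J. Differential Equations} \textbf{253} (2012)
1910--1942.

\bibitem{BDS} D.~Breit, L.~Diening and S.~Schwarzacher, Solenoidal Lipschitz truncation
for parabolic PDEs, \emph{Math. Models Methods Appl. Sci.} \textbf{23} (2013) 2671--2700.

\bibitem{BBS} M.~Bul\'i\v{c}ek, J.~Burczak and S.~Schwarzacher, A unified theory for some
non-Newtonian fluids under singular forcing, \emph{SIAM J. Math. Anal.} \textbf{48} (2016)
4241--4267.

\bibitem{DMS} L.~Diening, J.~M\'alek and M.~Steinhauer, On Lipschitz truncations of Sobolev
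functions (with variable exponent) and their selected applications, \emph{ESAIM Control
Optim. Calc. Var.} \textbf{14} (2008) 211--232.

\bibitem{DRW} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka and J.~Wolf, Existence of weak solutions
for unsteady motions of generalized Newtonian fluids, \emph{Ann. Sc. Norm. Super. Pisa Cl.
Sci. (5)} \textbf{9} (2010) 1--46.

\bibitem{FM} I.~Fonseca and S.~M\"uller, $\mathcal A$-quasiconvexity, lower semicontinuity,
and Young measures, \emph{SIAM J. Math. Anal.} \textbf{30} (1999) 1355--1390.

\bibitem{FMP} I.~Fonseca, S.~M\"uller and P.~Pedregal, Analysis of concentration and
oscillation effects generated by gradients, \emph{SIAM J. Math. Anal.} \textbf{29} (1998)
736--756.

\bibitem{FMS} J.~Frehse, J.~M\'alek and M.~Steinhauer, On analysis of steady flows of fluids
with shear-dependent viscosity based on the Lipschitz truncation method, \emph{SIAM J. Math.
Anal.} \textbf{34} (2003) 1064--1083.

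\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, 2nd edn. (Springer, 1983).

\bibitem{GPPV} M.~Grasselli, N.~Parolini, A.~Poiatti and M.~Verani, Non-isothermal
non-Newtonian fluids: the stationary case, \emph{Math. Models Methods Appl. Sci.}
\textbf{33} (2023) 1747--1801; arXiv:2202.13075.

\bibitem{IS} T.~Iwaniec and C.~Sbordone, Weak minima of variational integrals,
\emph{J. Reine Angew. Math.} \textbf{454} (1994) 143--161.

\bibitem{JRW} B.~Jawerth, R.~Rochberg and G.~Weiss, Commutator and other second order
estimates in real interpolation theory, \emph{Ark. Mat.} \textbf{24} (1986) 191--219.

\bibitem{LSS} C.~Lienstromberg, S.~Schiffer and R.~Schubert, A data-driven approach to
viscous fluid mechanics -- the stationary case, arXiv:2207.00324.

\bibitem{Lions} J.-L.~Lions, \emph{Quelques M\'ethodes de R\'esolution des Probl\`emes aux
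Limites Non Lin\'eaires} (Dunod, 1969).

\bibitem{Schiffer} S.~Schiffer, An alternative approach to solenoidal Lipschitz truncation,
arXiv:2207.06073.

\end{thebibliography}

\end{document}
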